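\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\IE}{\mathrm{IE}}
\newcommand{\mask}{\mathrm{mask}}

\title{Outer Pinsker factor realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Blanchard's description of completely positive entropy (CPE) by entropy pairs fails on every non-amenable sofic group, answering a question of Garc\'ia-Ramos and Li: there is a CPE subshift in which collapsing the entropy pairs leaves a full shift. Repeating the collapse does characterize CPE, and on each such group it can take any countable ordinal number of steps. The construction has three parts. We put a zero-entropy measure of full support on a full shift, we attach to its points a certificate of zero entropy, and we let noise hide the certificate without destroying what it certifies. On sofic groups containing $F_2 \times F_2$ we also give a measure-theoretic counterexample, an algebraic subshift of finite type whose Haar measure has CPE and whose outer Pinsker factor is a Bernoulli shift.
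\end{abstract}

\section{Introduction}

The \emph{sofic entropy} of an action of a group $G$ is the exponential growth rate of the number of ways to imitate the action on a sequence $\Sigma$ of finite approximations of $G$ \cite{Bo10,KeLi11}. Two points of a compact $G$-system $X$ form an \emph{entropy pair} if, on a positive proportion of the finite set, an imitation can choose freely which of the two points to be close to. This notion is due to Blanchard \cite{Bl93} for $G = \Z$, and in the present form to Kerr and Li \cite{KeLi07,KeLi13}, who call such pairs $\Sigma$-IE-pairs. We write $\IE(X)$ for the set of them. Throughout, $G$ is a countably infinite sofic group. Our examples do not depend on $\Sigma$, and have the stated properties for every $\Sigma$.

A system has \emph{completely positive entropy}, or \emph{CPE}, if all its non-trivial factors have positive entropy. For amenable $G$, a basic theorem of the subject says that this happens exactly when $\IE(X)$ generates $X^2$ as a closed equivalence relation \cite{Bl93,BlLa93,KeLi07}. For sofic $G$ this condition is still sufficient. Garc\'ia-Ramos and Li ask whether it is necessary \cite[Section~3.4]{GaLi}, and their survey is our reference for what is known.

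We show that among sofic groups, the theorem holds only for the amenable ones. The extent of its failure can be measured by an ordinal.

\begin{definition}
Let $X$ be a system. Define closed invariant equivalence relations $R_\beta$ on $X$ as follows. The relation $R_0$ is the diagonal. The relation $R_{\beta+1}$ is the preimage of the closed equivalence relation on $X/R_\beta$ generated by $\IE(X/R_\beta)$. For a limit ordinal $\lambda$, $R_\lambda$ is the closed equivalence relation generated by $\bigcup_{\beta<\lambda} R_\beta$. The \emph{depth} of $X$ is the least $\alpha$ with $R_{\alpha+1} = R_\alpha$. We call $X/R_1$ the \emph{outer Pinsker factor} of $X$.
\end{definition}

\begin{restatable}{proposition}{collapse}
\label{prop:Collapse}
A system $X$ of depth $\alpha$ has CPE if and only if $R_\alpha = X^2$.
\end{restatable}

On amenable groups entropy pairs lift through factor maps \cite{KeLi07,KeLi13}, so the depth is at most $1$. The question of Garc\'ia-Ramos and Li is whether CPE systems always have depth at most $1$.

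\begin{restatable}{theorem}{main}
\label{thm:Main}
Let $G$ be a non-amenable sofic group and $\alpha \geq 1$ a countable ordinal. Then there is a zero-dimensional $G$-system which has CPE, has depth $\alpha$, and carries an ergodic measure of full support. If $\alpha$ is finite, the system is a subshift.
\end{restatable}

The depth is different from the CPE class of Barbieri and Garc\'ia-Ramos \cite{BaGa21}, which counts the closure operations needed to get from $\IE(X)$ to $R_1$. Our method, however, comes from Salo's proof that all CPE classes contain $\Z$-subshifts \cite{Sa19}. Salo starts with a zero-entropy subshift, and makes a prescribed relation into entropy pairs by building a larger system in which pieces of related points can be exchanged, while nothing else gains entropy. An ordinal-length process on an abstract countable object can then be copied into dynamics. We follow this plan with the kernel of a factor map as the relation.

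\begin{restatable}{lemma}{realization}
\label{lem:Realization}
Let $G$ be a non-amenable sofic group and $Y$ a full shift on at least three symbols. Then there are a subshift $X$ and a factor map $\pi : X \to Y$ such that
\[ \IE(X) \circ \IE(X) = \{(x,x') \;|\; \pi(x) = \pi(x')\}. \]
Moreover, $X$ has orbit IE-pairs which are not in $\IE(X)$.
\end{restatable}

This $X$ has CPE and depth $2$, so it already answers the question. The last sentence concerns the variant of entropy pairs defined with finite subsets of $G$ in place of $\Sigma$. Whether such pairs can fail to be $\Sigma$-IE-pairs is recorded as unknown in \cite[Section~3.3]{GaLi}.\footnote{The point is that our example has CPE. An action with no invariant measure has no $\Sigma$-IE-pairs at all, and strongly irreducible subshifts of this kind, built from paradoxical decompositions, appear in \cite{FrSeZu24}.}

The new difficulty is that $Y$ has to play the part of the zero-entropy system, although it is a full shift. To arrange this we pick a fully supported measure on $Y$ whose typical points can be described by arbitrarily sparse sets of marks, and write next to each point a certificate that the marks are sparse. We then add an independent layer of noise, and erase the certificate wherever the noise looks like a paradoxical decomposition of $G$. Since the noise can be changed freely, each point forms an entropy pair with a point that has no certificate left. On the other hand, paradoxical patterns are rare under every invariant measure, so they certify sparseness just as well as what they erase.

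The same issue arises for measure-preserving actions. There the \emph{outer entropy} of a factor counts only those of its models which extend to the whole action, and the \emph{outer Pinsker factor} is the largest factor of outer entropy zero. This leads to two notions of CPE, for sofic entropy and likewise for Rokhlin entropy; see Hayes \cite{Ha21} and Seward \cite{Se23}. We know of no earlier example separating them.

\begin{restatable}{theorem}{algebraic}
\label{thm:Algebraic}
Let $G$ be a sofic group containing $F_2 \times F_2$, and let $\F = \Z/2\Z$. There are a linear subshift of finite type $X \subset (\F^4)^G$ and a linear factor map $\pi : X \to \F^G$ such that
\begin{itemize}
\item $\IE(X) = \{(x,x') \;|\; \pi(x) = \pi(x')\}$, so that $X$ has CPE and depth $2$,
\item for the Haar measure, every non-trivial measurable factor of $X$ has positive sofic entropy and positive Rokhlin entropy, and
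\item the Bernoulli factor $\pi$ has outer sofic and outer Rokhlin entropy zero, and every factor of outer sofic entropy zero is contained in it.
\end{itemize}
\end{restatable}

Here again noise is added to a zero-entropy subshift, this time in the form of a random coboundary. The ingredients are the Ornstein--Weiss map \cite{OrWe87} and the argument by which commuting generators give cost one \cite{Ga00}. Gaboriau and Seward \cite{GaSe19} earlier used cocycles and cost to estimate the entropy of algebraic actions.

Three questions remain. We do not know whether infinite depths occur for subshifts, or whether a minimal CPE system can have depth $2$. We also do not know whether the measure-theoretic part of Theorem~\ref{thm:Algebraic} has an analogue on free groups.

\section{Definitions}

A \emph{system} is a compact metric space $(X,\rho)$ with a continuous $G$-action. An \emph{alphabet} is a finite set or a countable product of finite sets. The group acts on $A^G$ by $(gx)(h) = x(hg)$. A \emph{subshift} is a closed invariant subset of $A^G$ with $A$ finite. A \emph{process} is a random point of some $A^G$ with invariant law. A \emph{Bernoulli measure} is a product measure $\theta^G$, where $\theta$ is a probability measure on a finite set and is not a point mass. We write $e$ for the identity of $G$.

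Fix a sofic approximation $\Sigma = (\sigma_i : G \to \mathrm{Sym}(V_i))_i$. For finite $E \subset G$ and $\delta > 0$, a map $\psi : V_i \to X$ is an \emph{$(E,\delta)$-microstate} if for each $g \in E$ the average of $\rho(\psi(\sigma_i(g)v), g\psi(v))^2$ over $v \in V_i$ is at most $\delta^2$. A sequence $(\psi_i)_i$ is a \emph{model} if for all $E, \delta$ its terms are eventually $(E,\delta)$-microstates. The \emph{empirical measure} of $\psi$ is the image of the uniform measure on $V_i$. Weak* limits of empirical measures of better and better microstates are invariant. A labeling $\ell \in A^{V_i}$ gives a map $v \mapsto \ell^v \in A^G$ by $\ell^v(g) = \ell(\sigma_i(g)v)$, and for large $i$ all these maps are $(E,\delta)$-microstates. By greedy coloring, $V_i$ splits into at most $|E|^2$ classes, in each of which the \emph{windows} $\sigma_i(E)v$ are pairwise disjoint.

Sets $U_0, U_1 \subset X$ are \emph{independent} if there is $\gamma > 0$ with the following property. For all $E,\delta$ and infinitely many $i$, there is $J \subset V_i$ with $|J| \geq \gamma|V_i|$ such that for each $\omega : J \to \{0,1\}$, some $(E,\delta)$-microstate $\psi$ has $\psi(v) \in U_{\omega(v)}$ for all $v \in J$. We put $(x_0,x_1)$ in $\IE(X)$ if all neighborhoods $U_0 \ni x_0$, $U_1 \ni x_1$ are independent. We use the following facts from \cite[Proposition~4.16]{KeLi13}: the set $\IE(X)$ is closed and invariant, factor maps send entropy pairs to entropy pairs, and $X$ has positive entropy if and only if some entropy pair is off the diagonal.

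A pair $(x_0,x_1)$ is an \emph{orbit IE-pair} if for all neighborhoods $U_0, U_1$ there is $\gamma > 0$ such that every finite $K \subset G$ has a subset $J$ with $|J| \geq \gamma|K|$ and $\bigcap_{g \in J} g^{-1}U_{\omega(g)} \neq \emptyset$ for all $\omega : J \to \{0,1\}$.

An invariant measure on $A^G$ is \emph{approximable} if it is a weak* limit of images of Bernoulli measures under continuous equivariant maps.

Let $\xi : X \to A$ be continuous, with $A$ finite. A \emph{code of width $r$} for $\xi$ is a pair of continuous maps $\kappa : X \to \{0,1\}^r$ and $\phi : (\{0,1\}^r)^G \to A$. Its \emph{bad set} is the clopen set
\[ \{x \in X \;|\; \kappa(x) \neq 0 \mbox{ or } \phi((\kappa(gx))_{g \in G}) \neq \xi(x)\}. \]
An invariant measure on $A^G$ is \emph{compressible} if for some $r$, the map $y \mapsto y(e)$ has codes of width $r$ whose bad sets have arbitrarily small measure.

The remaining definitions are needed only for Theorem~\ref{thm:Algebraic}. Let $\xi, \eta$ be measurable maps from a probability-preserving action to finite sets $A, B$. Let $O$ range over the open neighborhoods of the law of $(\xi(gx),\eta(gx))_g$. Let $\Lambda_i(O)$ be the set of $\ell \in A^{V_i}$ such that, for some $\ell' \in B^{V_i}$, the empirical measure of $v \mapsto (\ell,\ell')^v$ is in $O$. Put
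\[ h(\xi : \eta) = \inf_O \limsup_i \frac{\log |\Lambda_i(O)|}{|V_i|}. \]
Following Kerr \cite{Ke13}, the \emph{sofic entropy} of a factor is $\sup_\xi \inf_\eta h(\xi:\eta)$, where $\xi$ and $\eta$ are measurable for the factor. Allowing all $\eta$ gives the \emph{outer sofic entropy}, which can only be smaller. For an ergodic action, the \emph{Rokhlin entropy} of a factor is the infimum of the Shannon entropies of its generating partitions. It is at least the sofic entropy \cite{Bo10}. The \emph{outer Rokhlin entropy} is the same infimum over partitions of the whole space whose translates generate at least the factor.

\section{The proofs}

\subsection{Complete positivity as repeated collapse}

\collapse*

\begin{proof}
The factor $X/R_\alpha$ has no off-diagonal entropy pairs, so if $X$ has CPE it is a point. Conversely, let $f : X \to W$ be a factor without positive entropy. If $f$ factors through $X/R_\beta$, then the induced map sends $\IE(X/R_\beta)$ into the diagonal, so $f$ factors through $X/R_{\beta+1}$. Limit steps are immediate. Thus $f$ factors through $X/R_\alpha$, and if $R_\alpha = X^2$ then $W$ is a point.
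\end{proof}

\subsection{Producing and excluding entropy pairs}

We begin with some standard properties of limits of Bernoulli factors.

\begin{lemma}
\label{lem:Approximable}
Approximable measures are closed under countable products and under images by measurable equivariant maps $A^G \to B^G$. If $\mu$ is approximable, then:
\begin{enumerate}
\item The support of $\mu$ has a model whose empirical measures tend to $\mu$.
\item Let $s_1,\ldots,s_N \in G$, let $\varrho$ be the norm of $\frac1N\sum_j s_j$ on $\ell^2(G)$, and put $Sf(y) = \frac1N \sum_j f(s_jy)$. Then $\|Sf\|_2^2 \leq (\int f \,d\mu)^2 + \varrho^2\|f\|_2^2$ for all real $f \in L^2(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Closure under finite products, continuous images and weak* limits is clear, and countable products follow. A measurable equivariant map is determined by its coordinate at $e$. This coordinate is a limit in probability of continuous maps, and the corresponding image measures converge.

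For a Bernoulli measure $\theta^G$, choose $\ell$ with law $\theta^{V_i}$. By Chebyshev's inequality the empirical measures of $v \mapsto \ell^v$ tend to $\theta^G$ in probability. Taking continuous images and diagonalizing gives a model in $A^G$ whose empirical measures tend to $\mu$. Move each of its values to a nearest point of the support of $\mu$. The average displacement tends to zero, which proves (1).

The representation of $G$ on the mean-zero functions of a Bernoulli shift embeds in a multiple of the regular representation, so (2) holds for Bernoulli measures. For continuous $f$, the inequality passes to continuous images and to weak* limits. Continuous functions are dense in $L^2(\mu)$.
\end{proof}

All our entropy pairs will be images of the following ones.

\begin{lemma}
\label{lem:Exchange}
Let $Z$ be the support of an approximable measure $\mu$, and let $B$ be finite. Then $((z,q),(z,q')) \in \IE(Z \times B^G)$ for all $z \in Z$ and $q,q' \in B^G$.
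\end{lemma}

\begin{proof}
Let $U \ni z$ be clopen and $E \subset G$ finite and nonempty. Take a model $(\psi_i)_i$ from Lemma~\ref{lem:Approximable}. For large $i$, at least $\mu(U)|V_i|/2$ vertices $v$ have $\psi_i(v) \in U$ and $|\sigma_i(E)v| = |E|$. A proportion at least $|E|^{-2}$ of these form a set $J$ with disjoint windows. For each $v \in J$ we may decide separately whether a labeling $\ell \in B^{V_i}$ has $\ell^v|_E = q|_E$ or $\ell^v|_E = q'|_E$. The maps $v \mapsto (\psi_i(v),\ell^v)$ are the required microstates.
\end{proof}

\begin{lemma}
\label{lem:Codes}
Let $\xi : X \to A$ be continuous, with $A$ finite. Suppose $\xi$ has codes of a fixed width $r$, with bad sets $B_n$, such that $\nu(B_n) \leq 2^{-n}$ for all $n \geq 1$ and all invariant probability measures $\nu$ on $X$. Then no two distinct fibers of $\xi$ are independent.
\end{lemma}

\begin{proof}
Fix $n$ and let $(\kappa,\phi)$ be the $n$th code. If $E$ is large and $\delta$ small, every $(E,\delta)$-microstate $\psi$ sends at most $2 \cdot 2^{-n}|V_i|$ vertices into $B_n$, since otherwise a limit of empirical measures would contradict the assumption. The map $\kappa$ is locally constant, and $\phi$ reads finitely many coordinates $g$. So we may also assume that all but $2^{-n}|V_i|$ vertices $v$ satisfy $\kappa(\psi(\sigma_i(g)v)) = \kappa(g\psi(v))$ for all these $g$.

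The labeling $\xi \circ \psi$ is therefore obtained from $\kappa \circ \psi$, which has at most $2 \cdot 2^{-n}|V_i|$ nonzero entries, by applying the local rule $\phi$ and correcting at most $3 \cdot 2^{-n}|V_i|$ entries. This leaves at most $2^{\epsilon_n|V_i|}$ possibilities for $\xi \circ \psi$, where $\epsilon_n \to 0$ because $r$ and $A$ are fixed. Two independent fibers would give at least $2^{\gamma|V_i|}$ possibilities for infinitely many $i$, with $\gamma > 0$ not depending on $n$.
\end{proof}

\subsection{Full shifts as supports of compressible measures}

From here to the end of Section~\ref{sec:Depth}, $G$ is non-amenable. We use Bowen's theorem that every Bernoulli measure over a non-amenable group maps onto every other by a measurable equivariant map \cite{Bo19}. The next lemma is a variant of his result that zero entropy is generic \cite{Bo16}.

\begin{lemma}
\label{lem:Generic}
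If $A$ is finite and $|A| \geq 3$, then $A^G$ carries an approximable measure of full support which is compressible with width $1$.
\end{lemma}

\begin{proof}
The approximable measures on $A^G$ form a compact metrizable space. Fully supported continuous images of Bernoulli measures are dense in it, as we can resample each symbol uniformly with a small probability. By the Baire category theorem, it is enough to show that for each $\epsilon > 0$ the following open set is dense: the measures for which some code of width $1$ has a bad set of measure less than $\epsilon$.

Let $\mu$ be a fully supported image of a Bernoulli measure, let $\delta > 0$, and name three of the symbols $0,1,2$. By ergodicity there is a finite $K \ni e$ such that the $\mu$-probability of seeing no $0$ on $K$ is less than $\delta$. Let $\zeta \in \{0,1\}^G$ have independent coordinates, equal to $1$ with probability $t$, where $0 < t < \epsilon/2$ and $|K|^2t < \delta$. By Bowen's theorem, some measurable equivariant function $y$ of $\zeta$ has law $\mu$.

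We write $\zeta$ into $y$ in two steps. First obtain $y'$ from $y$ by writing $1$ on all of $Kh$ whenever $\zeta(h) = 1$. Then obtain $y''$ from $y'$ by writing $1 + \zeta(h)$ at each $h$ such that $y'$ has no $0$ on $Kh$. Since $e \in K$, the points $y'$ and $y''$ have the same zeros. Hence
\[ \zeta(h) = 1 \iff y''(h) = 2 \mbox{ and } y'' \mbox{ has no $0$ on } Kh. \]
The right side defines a continuous $\kappa : A^G \to \{0,1\}$ with $\kappa(hy'') = \zeta(h)$. As $y''(e)$ is a measurable function of $\zeta$, some continuous $\phi$ has $\phi(\zeta) = y''(e)$ with probability more than $1 - \epsilon/2$. So the law of $y''$, which is approximable by Lemma~\ref{lem:Approximable}, lies in our open set. Finally, $y''(e) \neq y(e)$ has probability at most $|K|^2t + \delta < 2\delta$, so this law tends to $\mu$ as $\delta \to 0$.
\end{proof}

\subsection{Paradoxical patterns as certificates}

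By Kesten's criterion there is a list $s_1,\ldots,s_N \in G$ with $\varrho < 1$, in the notation of Lemma~\ref{lem:Approximable}. Passing to the list of all products of a fixed length, with repetitions, we may assume $\varrho^2 \leq 2^{-9}$ and $N \geq 8$. Let $P$ be the set of subsets of $\{1,\ldots,N\}$ of size at most $N/8$. We say $p \in P^G$ \emph{serves} $h \in G$ if
\[ |\{j \;|\; j \in p(s_j^{-1}h)\}| \geq N/2. \]
One can read $j \in p(g)$ as saying that $g$ sends a coin to $s_jg$. Nobody sends more than $N/8$ coins, and a served site receives at least $N/2$.

Let $K_n$ be the set of products of at most $n$ of the $s_j^{-1}$. Let $D_n$ be the clopen set of $(p,q) \in P^G \times P^G$ such that each element of $K_n$ is served by $p$ or by $q$.

\begin{lemma}
\label{lem:Rare}
Every invariant probability measure $\nu$ on $P^G \times P^G$ satisfies $\nu(D_n) \leq 2^{-n}$.
\end{lemma}

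\begin{proof}
If $x = (p,q) \in D_{n+1}$, then $e$ is served by $p$ or $q$, and $s_j^{-1}x \in D_n$ for all $j$. By invariance,
\begin{align*}
\frac N2 \nu(D_{n+1}) &\leq \sum_j \int 1_{D_n}(s_j^{-1}x)\left(1_{j \in p(s_j^{-1})} + 1_{j \in q(s_j^{-1})}\right) d\nu \\
&= \int_{D_n} (|p(e)| + |q(e)|) \,d\nu \leq \frac N4 \nu(D_n). \qedhere
\end{align*}
\end{proof}

Conversely, every sufficiently rare event can be served. The proof is an expansion argument of the kind used for measurable matchings \cite{LyNa11}.

\begin{lemma}
\label{lem:Serve}
Let $\mu$ be an approximable measure on $A^G$ and let $\mu(Q) \leq 2^{-9}$. Then there is a measurable equivariant $\Phi : A^G \to P^G$ such that for almost every $y$, the point $\Phi(y)$ serves every $h$ with $hy \in Q$.
\end{lemma}

\begin{proof}
Put $Q_0 = Q$ and define
\begin{align*}
C_n &= \{y \;|\; s_jy \in Q_n \mbox{ for more than $N/8$ indices } j\}, \\
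Q_{n+1} &= \{y \in Q_n \;|\; s_j^{-1}y \in C_n \mbox{ for more than $N/2$ indices } j\}.
\end{align*}
By Lemma~\ref{lem:Approximable},
\[ \mu(C_n) \leq 64\|S1_{Q_n}\|_2^2 \leq 64(\mu(Q_n) + \varrho^2)\mu(Q_n) \leq \mu(Q_n)/4, \]
and by Markov's inequality $\mu(Q_{n+1}) \leq 2\mu(C_n) \leq \mu(Q_n)/2$. Thus both sequences decrease to null sets. For almost every $y$, let $n(y)$ be the least $n$ with $y \notin C_n$, and let $f(y) = \{j \;|\; s_jy \in Q_{n(y)}\} \in P$. Put $\Phi(y)(g) = f(gy)$.

If $y \in Q_n \setminus Q_{n+1}$, then at least $N/2$ indices $j$ have $n(s_j^{-1}y) \leq n$. Since the $Q_n$ decrease, each of them lies in $f(s_j^{-1}y)$. So $\Phi(y)$ serves $e$ for almost every $y \in Q$, and the claim follows by equivariance.
\end{proof}

Given a finite $K \subset G$, apply this to a Bernoulli measure and $Q = KB$, where $B$ has small positive measure. We find a point of $P^G$ serving all of $K$. By compactness, some $q_* \in P^G$ serves all of $G$. Fix such a point, and write $* = (\emptyset^G, q_*) \in P^G \times P^G$.

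\subsection{Fibers as entropy pairs}

Define a continuous equivariant map $\mask : P^G \times P^G \to P^G \times P^G$ by $\mask(p,q) = (p',q)$, where
\[ p'(g) = \begin{cases} \emptyset & \mbox{if $q$ serves all of } s_1g,\ldots,s_Ng, \\ p(g) & \mbox{otherwise.} \end{cases} \]
It has two properties. First, $\mask(p,q_*) = *$ for all $p$. Second, if $p$ serves $h$, then $p'$ or $q$ serves $h$. Indeed, if $q$ does not serve $h$, then nothing is erased at the sites $s_j^{-1}h$.

Fix a measure $m$ on $P^G$ as in Lemma~\ref{lem:Generic}. We state the main step with an additional process $w$, so that it can be iterated.

\begin{lemma}
\label{lem:Step}
Let $\mu$ be an approximable compressible measure on $A^G$, with $A$ finite. There is a measurable equivariant $\Phi : A^G \to P^G$ with the following property. Let $w$ be a process with approximable law, and $f$ a continuous equivariant map such that $f(w)$ has law $\mu$. Let $q$ have law $m$ and be independent of $w$. Let $X$ be the support of the law of
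\[ \big(w, \mask(\Phi(f(w)),q)\big). \]
Then:
\begin{enumerate}
\item If $(w_0,u_0) \in X$, then $(w_0,*) \in X$, and these two points form an entropy pair.
\item If $((w_0,u_0),(w_1,u_1)) \in \IE(X)$, then $f(w_0) = f(w_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose codes of a fixed width for $y \mapsto y(e)$ whose bad sets satisfy $\sum_{n \geq 1} |K_n|\mu(B_n) \leq 2^{-9}$. Let $\Phi$ be given by Lemma~\ref{lem:Serve} for $Q = \bigcup_n K_nB_n$.

The law of $(w,\Phi(f(w)))$ is approximable. Let $Z$ be its support. Since $q$ is independent of $w$ and has full support, $X$ is the image of $Z \times P^G$ under the continuous map $(w_0,p_0,q_0) \mapsto (w_0,\mask(p_0,q_0))$. By Lemma~\ref{lem:Exchange}, the points $(w_0,p_0,q_0)$ and $(w_0,p_0,q_*)$ form an entropy pair of $Z \times P^G$. Taking images proves (1).

Almost surely, if $f(w) \in B_n$ then $\Phi(f(w))$ serves all of $K_n$, and then $\mask(\Phi(f(w)),q) \in D_n$. The sets $B_n$ and $D_n$ are clopen, so
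\[ f(w_0) \in B_n \implies u_0 \in D_n \]
holds for \emph{every} $(w_0,u_0) \in X$. By Lemma~\ref{lem:Rare}, every invariant measure on $X$ gives the set $\{f(w_0) \in B_n\}$ measure at most $2^{-n}$. These sets are the bad sets of our codes, pulled back to codes for $(w_0,u_0) \mapsto f(w_0)(e)$. By Lemma~\ref{lem:Codes}, entropy pairs satisfy $f(w_0)(e) = f(w_1)(e)$. Invariance of $\IE(X)$ gives (2).
\end{proof}

\realization*

\begin{proof}
Take $\mu$ on $Y$ from Lemma~\ref{lem:Generic}, and apply Lemma~\ref{lem:Step} with $f$ the identity. The projection $\pi : X \to Y$ is onto because $\mu$ has full support. Entropy pairs lie in fibers of $\pi$, and every point in the fiber of $y$ forms an entropy pair with $(y,*)$. This proves the formula.

For $y_0 \neq y_1$, the pair $((y_0,*),(y_1,*))$ is therefore not in $\IE(X)$. We show that it is an orbit IE-pair. Let $U_0,U_1$ be neighborhoods of its two points, and recall that $X$ is the image of $Z \times P^G$, where $Z$ projects onto $Y$. There is a finite $E$ such that the image of $(y,p,q)$ is in $U_k$ whenever $y|_E = y_k|_E$ and $q|_E = q_*|_E$, whatever $p$ is. Every finite $K \subset G$ has a subset $J$ with $|J| \geq |K|/|E|^2$ such that the sets $Eg$, $g \in J$, are disjoint. Since $y$ and $q$ range over full shifts, we can prescribe them freely on these sets.
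\end{proof}

\subsection{Systems of arbitrary depth}
\label{sec:Depth}

The abstract process we implement is the repeated removal of leaves from a well-founded forest. Each node carries one layer, and a layer is kept out of the entropy pairs exactly as long as its node has a child.

\main*

\begin{proof}
Let $T$ be the countable set of nonempty, finite, strictly decreasing sequences of ordinals less than $\alpha$. The \emph{ancestors} of $\tau \in T$ are its nonempty proper prefixes, its \emph{children} are its extensions by one term, and its \emph{rank} is its last term. Let $T_\beta$ be the set of nodes of rank at least $\beta$. It is closed under taking ancestors. A node of rank $\beta$ has no child in $T_\beta$, while a node of larger rank has a child of rank $\beta$.

Let $(q_\tau)_{\tau \in T}$ be independent processes with law $m$. We define processes $x_\tau \in P^G \times P^G$ by induction on the length of $\tau$. Let $y_\tau$ be the tuple of the $x_{\tau'}$ over the $r$ ancestors $\tau'$ of $\tau$ (a constant process if $r = 0$). It is a measurable equivariant function of the corresponding $q_{\tau'}$, so its law is approximable.

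This law is also compressible. The $q_{\tau'}$ are coordinates of $y_\tau$, and with probability at least $1-\epsilon$, the symbol $y_\tau(e)$ is given by a function of their restrictions to a finite set $E$. Apply to each $q_{\tau'}$ a code of width $1$ whose bad set has $m$-measure at most $\epsilon'$. Together these give a code of width $r$ with a bad set of measure at most $\epsilon + r(|E|+1)\epsilon'$, and this can be made arbitrarily small. So Lemma~\ref{lem:Step} provides a map $\Phi_\tau$ for the law of $y_\tau$, and we put
\[ x_\tau = \mask(\Phi_\tau(y_\tau),q_\tau). \]

Let $X$ be the support of the law $\nu$ of $(x_\tau)_{\tau \in T}$. If $\alpha$ is finite, so is $T$, and $X$ is a subshift. The measure $\nu$ is approximable. It is ergodic, since by Lemma~\ref{lem:Approximable}(2) an invariant set of positive measure has measure at least $1-\varrho^2 > 1/2$.

For $T' \subset T$ closed under taking ancestors, let $X[T']$ be the projection of $X$ to the coordinates in $T'$. It is the support of the law of $(x_\tau)_{\tau \in T'}$. Suppose $\tau \in T'$ has no child in $T'$. Then $w = (x_{\tau'})_{\tau' \in T' \setminus \{\tau\}}$ is independent of $q_\tau$, so Lemma~\ref{lem:Step} applies to $X[T']$, with $f(w) = y_\tau$. It gives:
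\begin{itemize}
\item[(i)] Replacing the $\tau$-coordinate of $x \in X[T']$ by $*$ yields a point of $X[T']$ which forms an entropy pair with $x$.
\item[(ii)] The two points of an entropy pair of $X[T']$ agree at all ancestors of $\tau$.
\end{itemize}
For $x \in X$, let $x^\beta$ agree with $x$ on $T_\beta$ and be $*$ elsewhere. Then $x^\beta \in X$. To see this, add the nodes of $T \setminus T_\beta$ one at a time, ancestors first. At each step lift the current point arbitrarily and use (i) to turn the new coordinate into $*$. This shows that every finite projection of $x^\beta$ is a projection of a point of the closed set $X$.

We show by induction that for $\beta \leq \alpha$,
\[ R_\beta = \{(x,x') \;|\; x|_{T_\beta} = x'|_{T_\beta}\}. \]
This is trivial for $\beta = 0$. Suppose it holds for $\beta$, so that $X/R_\beta = X[T_\beta]$. By (ii), applied to the nodes of rank $\beta$, entropy pairs of $X[T_\beta]$ agree on $T_{\beta+1}$. By (i), we can turn the coordinates of rank $\beta$ into $*$ one after another, moving along entropy pairs. So the closed equivalence relation generated by $\IE(X[T_\beta])$ relates each point to the limit of these replacements, and the limit depends only on the coordinates in $T_{\beta+1}$. This is the claim for $\beta+1$.

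Let $\lambda$ be a limit ordinal. Agreement on $T_\lambda$ is a closed equivalence relation containing all earlier $R_\beta$, so it contains $R_\lambda$. Conversely, $(x,x^\beta) \in R_\beta$ for $\beta < \lambda$, and $x^\beta \to x^\lambda$ as $\beta \nearrow \lambda$. Thus $(x,x^\lambda) \in R_\lambda$, and $x^\lambda$ depends only on $x|_{T_\lambda}$. This completes the induction.

For each $\beta < \alpha$ there is a node of rank $\beta$, and its coordinate is not identically $*$, because $m$ has full support. Hence $R_\beta \neq R_{\beta+1}$ by (i). Since $T_\alpha = \emptyset$, we have $R_\alpha = X^2$. So $X$ has depth $\alpha$, and it has CPE by Proposition~\ref{prop:Collapse}.
\end{proof}

\subsection{Coboundaries as noise}

We need a measurable counterpart of Lemma~\ref{lem:Exchange}. When $Z$ is a point it gives Kerr's theorem that Bernoulli shifts have CPE \cite{Ke14}, and the proof is a relative version of his; see also \cite{Ha21}.

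\begin{lemma}
\label{lem:Kerr}
Let $Z$ be the support of an approximable measure, and give $Z \times \F^G$ the product of this measure and the uniform one. If a measurable $f : Z \times \F^G \to \{0,1\}$ is not almost everywhere equal to a function of the first coordinate $z$, then $\inf_\eta h(f:\eta) > 0$.
\end{lemma}

\begin{proof}
Write $H$ for Shannon entropy and $H_2$ for the binary entropy function. Choose $0 < \epsilon < 1/2$ with $2H_2(\epsilon) < H(f \mid z)$. Choose a continuous $\{0,1\}$-valued $f_0$ which differs from $f$ with probability less than $\epsilon$. It reads the second coordinate on a finite set $E$, and $H(f_0 \mid z) \geq H(f \mid z) - H_2(\epsilon)$.

Given $\eta$ and $O$, choose continuous approximations $f_1,\eta_1$ of $f,\eta$ so close that the law of the process they define is in $O$, and $f_1 \neq f_0$ has probability less than $\epsilon$. Let $(\psi_i)_i$ be a model for $Z$ from Lemma~\ref{lem:Approximable}, and let $\ell \in \F^{V_i}$ be uniformly random. By Chebyshev's inequality, the empirical measure of $v \mapsto (\psi_i(v),\ell^v)$ tends in probability to the product measure. Put $L_k(v) = f_k(\psi_i(v),\ell^v)$ for $k = 0,1$. Then $L_1 \in \Lambda_i(O)$ with probability tending to $1$, so
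\[ \log|\Lambda_i(O)| \geq H(L_1) - o(|V_i|). \]

Let $t_v$ be the probability that $L_0(v) \neq L_1(v)$. If the windows $\sigma_i(E)v$, $v \in J$, are disjoint, then the $L_0(v)$, $v \in J$, are independent. Therefore
\[ H(L_1) \geq H(L_1|_J) \geq \sum_{v \in J} \big(H(L_0(v)) - H_2(t_v)\big). \]
Sum this over a partition of $V_i$ into at most $|E|^2$ such sets. The average of $H(L_0(v))$ tends to $H(f_0 \mid z)$, and the average of $t_v$ is eventually less than $\epsilon$. By concavity of $H_2$ we get $h(f:\eta) \geq |E|^{-2}(H(f \mid z) - 2H_2(\epsilon))$, which does not depend on $\eta$.
\end{proof}

\algebraic*

\begin{proof}
Write the subgroup as $\langle a,b \rangle \times \langle c,d \rangle$. For $w \in \F^G$ and $s \in G$ put $\partial_sw(g) = w(sg) + w(g)$. These operators are equivariant, and $\partial_s$ commutes with $\partial_t$ if $s$ commutes with $t$. Let
\[ X = \{(x_a,x_b,x_c,x_d) \;|\; \partial_ax_c = \partial_cx_a, \;\; \partial_bx_c = \partial_cx_b, \;\; \partial_bx_d = \partial_dx_b\}, \]
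and let $\pi(x) = \partial_ax_d + \partial_dx_a$. Think of $x_s(g)$ as a label on the edge from $g$ to $sg$. Each component of this graph is a product of two trees, and has squares of four types. The labels sum to zero around the squares of three types, and $\pi$ records the sums around the fourth.

Let $Z = \{z \in \F^G \;|\; \partial_cz = 0\}$, and define $\Psi : Z \times \F^G \to X$ by
\[ \Psi(z,w) = (z + \partial_aw, \; \partial_bw, \; \partial_cw, \; \partial_dw). \]
Then $\pi(\Psi(z,w)) = \partial_dz$. The edges of types $c$ and $d$ form a forest, so $\partial_d : Z \to \F^G$ is onto, and hence so is $\pi$. A product of trees is simply connected, so $\ker\pi = \Psi(\{0\} \times \F^G)$. It follows that $\Psi$ is onto. Both maps thus send Haar measure to Haar measure.

The Haar measure of $Z$ assigns independent bits to the $c$-lines $\langle c \rangle g$. It is approximable: cut each $c$-edge independently with a small probability, and assign independent bits to the resulting segments. Hence the Haar measure of $X$ is approximable too, and in particular ergodic.

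Next we build codes for $x \mapsto \pi(x)(e)$. For $s \in \{b,c\}$, the element $s$ acts aperiodically on $\F^G$ with the uniform measure. By the usual marker lemma, for each $n \geq 1$ we can choose, as a measurable equivariant function of a point of $\F^G$, a set $M_{n,s} \subset G$ which meets every $s$-line with all gaps between $2^{n+1}$ and $2^{n+2}$. Let $W$ be the support of the law of $(M_{n,s})_{n,s}$. This law is approximable, and all points of $W$ satisfy the gap conditions.

Fix $n$ and a point of $X \times W$, with first coordinate $x$, and let $M = M_{n,b} \cup M_{n,c}$. Put $w(g) = \sum_{0 \leq j < k} x_b(b^jg)$, where $k \geq 0$ is least with $b^kg \in M$, and let $x' = x + \Psi(0,w)$. Then $x' \in X$, $\pi(x') = \pi(x)$, and $x'_b$ vanishes off $M$. We claim that $M$ and $x'|_M$ determine $x'$ by a local rule. They clearly determine $x'_b$. The equations $\partial_bx'_c = \partial_cx'_b$ and $\partial_bx'_d = \partial_dx'_b$ then propagate $x'_c$ and $x'_d$ from $M$ along the $b$-lines. Finally, $\partial_cx'_a = \partial_ax'_c$ propagates $x'_a$ from $M$ along the $c$-lines.

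Let $\kappa_n : X \times W \to \{0,1\}^5$ equal $(1,x'(e))$ if $e \in M$, and $0$ otherwise. We have shown that $\kappa_n$ belongs to a code for $\pi(x)(e)$ which never decodes incorrectly. Its bad set is $\{e \in M\}$, which has measure at most $2^{-n}$ under every invariant measure.

If $U_0,U_1 \subset X$ are independent, then so are $U_0 \times W$ and $U_1 \times W$, because $W$ has a model. By Lemma~\ref{lem:Codes} and invariance, entropy pairs of $X$ therefore lie in fibers of $\pi$. Conversely, two points in one fiber have the form $\Psi(z,w),\Psi(z,w')$, so they form an entropy pair by Lemma~\ref{lem:Exchange}. Thus $X/R_1 = \F^G$. There all pairs are entropy pairs, so Proposition~\ref{prop:Collapse} completes the first item.

Now give $X$ its Haar measure, and compute the markers from $\pi(x)$. Then $\kappa_n$ becomes a measurable function on $X$ with at most $32$ values. It is nonzero with probability at most $2^{-n}$, and its translates determine $\pi(x)$. So $\pi$ has outer Rokhlin entropy zero. If $\xi$ is finite-valued and $\pi$-measurable, it is a limit in probability of local functions of the $\kappa_n$-process. The count in the proof of Lemma~\ref{lem:Codes} then gives $\inf_n h(\xi:\kappa_n) \leq 0$. Models exist by Lemma~\ref{lem:Approximable}, so the outer sofic entropy of $\pi$ is zero as well.

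Suppose a factor contains a set $B$ which is not $\pi$-measurable modulo null sets. Then $1_B \circ \Psi$ is not almost everywhere a function of $z$, since otherwise $1_B(x+k) = 1_B(x)$ for almost all $(x,k) \in X \times \ker\pi$. By Lemma~\ref{lem:Kerr}, the factor has positive outer sofic entropy, and so positive sofic entropy. This completes the third item. Every other non-trivial factor is a factor of the Bernoulli shift $\F^G$, and has positive sofic entropy by Lemma~\ref{lem:Kerr} with $Z$ a point. Since Rokhlin entropy is at least sofic entropy, the second item follows.
\end{proof}

\end{document}
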